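\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Sharp thresholds in the smoothed analysis of colour refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flip each adjacency of an arbitrary $n$-vertex graph independently with probability $p\le 1/2$. Anastos, Kwan and Moore proved that colour refinement typically distinguishes all vertices when $p\ge(1+\eps)\log n/n$, and that a more elaborate algorithm gives a canonical labelling in polynomial time when $p\ge100/n$.

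We strengthen both theorems and answer several of their questions. First, \emph{three} refinement steps distinguish all vertices as soon as $np-\log n\to\infty$, and the sharp threshold for \emph{two} steps is $np=\frac92(\log n)^2/(\log\log n)^3$. For $1\ll np\ll\log n$, the number of steps needed to stabilise is $(2+o(1))\log n/(np)$ for the worst initial graph. Second, for $p\ge8/n$ colour refinement alone breaks the graph into pieces of the optimal size $O(1+\log n/(np))$. This yields canonical labelling in near-linear time after $O(n)$ random flips, and shows that the sharp threshold for colour refinement to identify the graph is $\log n/(3n)$.
\end{abstract}
\maketitle

\section{Introduction}

How much noise does it take to make a graph easy to test for isomorphism, and how simple can the test be? The first test to try is \emph{colour refinement}. Its first step colours each vertex by its degree, and each later step appends the multiset of colours of the neighbours. Eventually the colour classes stop changing. If all vertices then have different colours, sorting them gives a \emph{canonical labelling}, that is, a numbering of the vertices under which isomorphic graphs become identical.

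Babai, Erd\H os and Selkow~\cite{BES} showed that this works for almost all graphs, and Babai and Ku\v cera~\cite{BK} obtained linear average time. Gaudio, R\'acz and Sridhar~\cite{GRS} began the \emph{smoothed analysis} of the problem, in the sense of Spielman and Teng~\cite{ST}. Here, and throughout this paper, the input is
\[G=G_0\triangle R,\qquad R\sim\mathbb G(n,p),\qquad p\le1/2,\]
where $G_0$ is an \emph{arbitrary} graph on $V=\{1,\dots,n\}$ and $\triangle$ denotes symmetric difference. The first results valid for every $G_0$ are due to Anastos, Kwan and Moore~\cite[Theorems 1.2 and 1.3]{AKM}.

\begin{theorem}[\cite{AKM}]\label{thm:AKM}
If $p\ge(1+\eps)\log n/n$ for a constant $\eps>0$, then whp\footnote{That is, with probability tending to $1$ as $n\to\infty$.} colour refinement distinguishes all vertices of $G$. If $p\ge100/n$, then whp $G$ can be canonically labelled in polynomial time, by an algorithm based on the $2$-dimensional Weisfeiler--Leman algorithm.
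\end{theorem}

\subsection{The number of refinement steps}
Theorem~\ref{thm:AKM} does not bound the number of steps. Gaudio, R\'acz and Sridhar~\cite{GRS} showed that three steps suffice when $G_0$ is empty and $np\ge(1+\eps)\log n$. They also treated graphs $G_0$ with small $2$-neighbourhoods, for $(\log n)^2\ll np\ll n/(\log n)^3$. It is suggested in \cite[Section 1.4]{AKM} that three steps suffice for every $G_0$ when $np\ge(1+\eps)\log n$. We prove this, and remove the $\eps$.

\begin{theorem}\label{thm:three}
If $np-\log n\to\infty$, then whp three steps of colour refinement distinguish all vertices of $G$. In particular, whp $G$ can be canonically labelled in linear time.
\end{theorem}

The assumption on $p$ is best possible for any number of steps. Indeed, if $np-\log n$ is bounded above and $G_0$ is empty, then $G$ has two isolated vertices with probability bounded away from zero.

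One step never suffices, since two vertices always have the same degree. For two steps and empty $G_0$, success is known when $np\gg(\log n)^2$ \cite{CP,MR}, and failure when $np\ll(\log n)^2/(\log\log n)^3$ \cite{GRS,JKRS}. Johnston, Kronenberg, Roberts and Scott~\cite{JKRS} showed that the latter is the correct order for the related problem of uniqueness of $2$-neighbourhoods. A transition at this order in the smoothed setting is predicted in \cite[Section 1.4]{AKM}. We confirm this and find the constant.

\begin{theorem}\label{thm:two}
Fix $\eps>0$ and let $p_*=\dfrac{9(\log n)^2}{2n(\log\log n)^3}$.
\begin{itemize}
\item[(a)] If $p\ge(1+\eps)p_*$, then whp two steps distinguish all vertices of $G$.
\item[(b)] If $p\le(1-\eps)p_*$ and $G_0$ is empty, then whp they do not.
\end{itemize}
\end{theorem}

For milder perturbations some vertices may never be distinguished, but we can still bound the duration of the algorithm.

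\begin{theorem}\label{thm:stable}
For every $\eps>0$ there is $C$ such that, if $p\ge C/n$, then whp colour refinement on $G$ stabilises within $(2+\eps)\log n/(np)+C$ steps.
\end{theorem}

\subsection{Very mild perturbation}
The difficulty left after colour refinement is measured by the \emph{disparity graph} $D(G)$ of \cite{AKM}, which is essentially the flip graph of \cite{KSS}. It is obtained by complementing $G$ within each stable colour class, and between each two classes, wherever at least half of the possible edges are present. To label $G$ canonically, it suffices to handle each component of $D(G)$ separately.

For $p\ge100/n$, components of size $O(\log n)$ are obtained in \cite{AKM} from the finer $2$-dimensional Weisfeiler--Leman colouring. For colour refinement itself, the argument there needs $p\ge100\log\log n/n$. We show that colour refinement is enough. Call $G$ \emph{CR-determined} if colour refinement distinguishes it from every non-isomorphic graph.

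\begin{theorem}\label{thm:comp}\leavevmode
\begin{itemize}
\item[(a)] If $p\ge8/n$, then whp every component of $D(G)$ has $O(1+\log n/(np))$ vertices.
\item[(b)] If $p\ge(1/3+\eps)\log n/n$ for a constant $\eps>0$, then whp $G$ is CR-determined.
\end{itemize}
\end{theorem}

The possibility of a near-linear-time algorithm after $O(n)$ flips is raised in \cite[Section 1.4]{AKM}. We obtain one, using no group theory.

\begin{theorem}\label{thm:time}
There are a constant $C$ and a deterministic algorithm which canonically labels every graph, such that on input $G$ the algorithm whp runs in polynomial time if $p\ge8/n$, and in time $O((n+e(G))\log n)$ if $p\ge C/n$.
\end{theorem}

The constants $2$ and $1/3$ above are optimal, as is the order of the component sizes.

\begin{proposition}\label{prop:lower}
Fix $\eps\in(0,1/3)$. In each of the following cases there is a graph $G_0$ for which the conclusion holds whp.
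\begin{itemize}
\item[(a)] If $p\ge1/n$, stabilisation takes at least $(2-\eps)\log n/(np)-O(1)$ steps.
\item[(b)] If $p\ge1/n$, then $D(G)$ has a component with $\Omega(\log n/(np))$ vertices.
\item[(c)] If $p\le(1/3-\eps)\log n/n$, then $G$ is not CR-determined.
\item[(d)] If $np=d$ for a constant $d\in(0,1)$, then $D(G)$ has a component with $\Omega((\log n)^{1+\gamma})$ vertices, for some $\gamma=\gamma(d)>0$.
\end{itemize}
\end{proposition}

\subsection{Key proof ideas}
\subsubsection{Buckets}
Sorting vertices into bins by degree goes back to Czajka and Pandurangan~\cite{CP}. Residues of degrees were used in \cite{BK,GRS}, and well-separated degree buckets in \cite{AKM}. The obstacle for general $G_0$ is that one flip can change the second-step colour of almost every vertex. We therefore coarsen these colours, so that the flips at a small set $A$ affect only the coarse colours of $A$. If two vertices have the same colour after three steps, then the coarse colours on a suitable $A$ must form one prescribed multiset, which is very unlikely.

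\subsubsection{Cores and sprinkling}
Following \cite{AKM}, we show that the vertices in a core of $R$ get unique colours, and use sprinkling to reduce to a model in which vertices are given unique colours independently. Our proof about cores uses a version of their exploration process, but also controls the number of steps.

\subsubsection{Exploring a component}
The component bound in \cite{AKM} uses seven rounds of sprinkling. One ingredient is to count the colour classes among the vertices explored so far. We combine this count with the size of the class of the starting vertex. In a breadth-first search, each uniquely coloured vertex that we meet either increases the count or halves that class. So a single round suffices (Lemma~\ref{lem:explore}).

\subsection{Further directions}
We have not found the best constant in place of $8$ in Theorem~\ref{thm:comp}(a). It is at least $1$ by Proposition~\ref{prop:lower}(d), and it would be interesting to know whether $p\ge(1+\eps)/n$ suffices.

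\subsection{Notation}
We write $d=np$. A pair of vertices is \emph{flipped} if it is an edge of $R$, and to \emph{reveal} it is to reveal whether it is flipped. Degrees and neighbourhoods $N(v)$ refer to $G$ unless stated otherwise, and $e(G)$ is the number of edges. The \emph{$r$-core} of a graph is its largest subgraph of minimum degree at least $r$. Logarithms are natural unless a base is given, and $C_0$ is a large absolute constant. All estimates are uniform in $G_0$ and in any outcomes on which we condition.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains preliminaries. Theorems~\ref{thm:three} and~\ref{thm:two} are proved in Sections~\ref{sec:three} and~\ref{sec:two}. Section~\ref{sec:core} treats cores, and Section~\ref{sec:comp} proves Theorems~\ref{thm:stable}--\ref{thm:time}. Section~\ref{sec:lower} contains the lower bounds, and Appendix~\ref{app} describes the labelling algorithm.

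\section{Basic notions and preliminary lemmas}\label{sec:prelim}

\subsection{Colour refinement and disparity graphs}
Let $c_0$ be a constant colouring, and let $c_{t+1}(v)$ consist of $c_t(v)$ and the multiset of $c_t$-colours on $N(v)$. The algorithm has \emph{stabilised} after $t$ steps if $c_t$ and $c_{t+1}$ have the same classes, and we call this partition $c_*$. Each step can be carried out canonically in time $O(n+e(G))$ by radix sorting.

A vertex partition $\pi$ of a graph $H$ is \emph{equitable} if, for all classes $A,B$ (possibly equal), the vertices of $A$ all have the same number of neighbours in $B$. Every partition has a unique coarsest equitable refinement, and $c_*$ is the coarsest equitable partition of $G$.

A \emph{$\pi$-switch} of $H$ is obtained by choosing some pairs of (possibly equal) classes and exchanging edges with non-edges between them. It is also a $\pi'$-switch for each refinement $\pi'$ of $\pi$. If $\pi$ is equitable for $H$, then it is equitable for every $\pi$-switch. In this case, let $D(H,\pi)$ be the switch in which we choose exactly the pairs with at least half of their possible edges present. Thus $D(G)=D(G,c_*)$. In $D(H,\pi)$, each vertex has at most $|A|/2$ neighbours in each class $A$, and singleton classes are isolated.

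The next lemma is \cite[Fact 6.2 and Lemma 6.3]{AKM}; we give a short proof.

\begin{lemma}\label{lem:switch}
Let $\pi$ be equitable for $H$, and let $H'$ be a $\pi$-switch. For each vertex $x$, the degree of $x$ in $D=D(H,\pi)$ is at most its degree in $H'$, and its component in $D$ is at most twice as large as its component in $H'$.
\end{lemma}
\begin{proof}
For each class, $D$ gives $x$ the smaller of the two possible numbers of neighbours. This proves the first claim.

Let $W$ be the union of the classes meeting the component of $x$ in $D$, and let $Y$ be the component of $x$ in $H'[W]$. If $D$ has an edge between two classes $A,B\subseteq W$, then so does $H'$, and double counting gives $|Y\cap A|/|A|=|Y\cap B|/|B|$. So $Y$ contains the same proportion of every class in $W$. If $H'[W]=D[W]$, we are done. Otherwise $H'$ is the complement of $D$ on some pair $A,B\subseteq W$. Then each vertex of $A$ is equal or adjacent in $H'$ to at least half of $B$, so $|Y|\ge|W|/2$.
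\end{proof}

\subsection{Probabilistic estimates}
We use standard facts about random graphs, and the inequalities of Chernoff and McDiarmid (see \cite{JLR}). We also use the Erd\H os--Littlewood--Offord inequality~\cite{Erd}: a linear combination of $k$ independent fair bits with non-zero coefficients takes each value with probability at most $k^{-1/2}$.

\begin{fact}\label{fact:mono}
If a graph property holds whp for $G$ for every $G_0$ at some $p'<1/2$, then the same is true at every $p\in[p',1/2]$.
\end{fact}
Indeed, as noted in \cite{AKM}, $\mathbb G(n,p)$ is the symmetric difference of independent copies of $\mathbb G(n,p')$ and $\mathbb G(n,\frac{p-p'}{1-2p'})$, and the second can be absorbed into $G_0$.

\begin{lemma}\label{lem:llt}
Let $X$ be a sum of independent $\{0,1\}$-valued random variables, with mean $\mu$ and variance $\sigma^2$. For every integer $j$,
\[\Pr[X=j]\le(1+\sigma^2)^{-1/2},\qquad\text{and if $\sigma\ge1$,}\quad \Pr[X=j]=\frac{e^{-(j-\mu)^2/(2\sigma^2)}}{\sigma\sqrt{2\pi}}+O(\sigma^{-2}).\]
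\end{lemma}
\begin{proof}
Let $\varphi(t)=\E e^{it(X-\mu)}$. For $|t|\le\pi$ we have $|\varphi(t)|\le e^{-\sigma^2(1-\cos t)}\le e^{-2\sigma^2t^2/\pi^2}$. By Fourier inversion,
\[\Pr[X=j]\le\int_0^1e^{-2\sigma^2x^2}dx\le\int_0^1(1+\sigma^2x^2)^{-3/2}dx=(1+\sigma^2)^{-1/2}.\]
For $|t|\le\sigma^{-2/3}$, Taylor expansion gives $\varphi(t)=e^{-\sigma^2t^2/2}(1+O(\sigma^2|t|^3))$, and the error integrates to $O(\sigma^{-2})$. Larger $|t|$ contribute $e^{-\Omega(\sigma^{2/3})}$. This gives the second estimate.
\end{proof}

\subsection{Degree buckets}
In this subsection $C_0\le d\le2\log n$ and $K=\lfloor\sqrt d/80\rfloor$. Let $S,A$ be disjoint vertex sets with $|S|\le n/10$ and $|A|\le n^{1/20}$, and condition on any outcome of the pairs meeting $S$. Fix a set $Y$ of $\lfloor n/3\rfloor$ vertices outside $S\cup A$, and reveal all pairs except those between $A$ and $Y$. For $y\in Y$, let $g(y)$ be the degree that $y$ would have if none of its pairs to $A$ were flipped.

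\begin{lemma}\label{lem:buckets}
With probability $1-o(n^{-2})$ there are sets of integers $J_1,\dots,J_K$, at pairwise distance at least $13$, such that each \emph{bucket} $Y_i=\{y\in Y:g(y)\in J_i\}$ has at least $n/\sqrt d$ vertices.
\end{lemma}
\begin{proof}
Take another set $Y'$ of $\lfloor n/3\rfloor$ vertices outside $S\cup A\cup Y$, and reveal the pairs between $Y$ and $Y'$ last. At that stage the $g(y)$ are independent, and each takes any given value with probability at most $2/\sqrt d$, by Lemma~\ref{lem:llt}. By Chernoff and union bounds, with probability $1-o(n^{-2})$ no value is taken more than $n/\sqrt d$ times. Some residue class modulo $13$ contains $g(y)$ for at least $n/40$ vertices $y$. Greedily group the values in this class into sets accounting for between $n/\sqrt d$ and $2n/\sqrt d$ vertices each. This gives at least $K$ sets.
\end{proof}

Let $I_i$ be the set of integers within distance $3$ of $J_i$; these sets are disjoint. Let $h_i(z)$ be the number of neighbours of $z$ with degree in $I_i$, which is a function of $c_2(z)$. Let $\mathcal E$ be the event that each $y\in Y$ has at most three flips to $A$. It fails with probability at most $n(|A|p)^4=o(n^{-2})$.

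\begin{fact}\label{fact:local}
Let $A'\subseteq A$ and $Y_i'\subseteq Y_i$, and suppose that all pairs have been revealed except those between $A'$ and $\bigcup_jY_j'$. Then there are numbers $b_i(z)$, determined by the revealed pairs, with the following property. If $\mathcal E$ holds and no vertex of $A'$ has degree in $I_i$, then
\[h_i(z)=b_i(z)\ \text{ for }z\notin A',\qquad h_i(x)=b_i(x)+|N(x)\cap Y_i'|\ \text{ for }x\in A'.\]
\end{fact}
\begin{proof}
Let $Q_i$ be the set of vertices outside $A'\cup\bigcup_jY_j'$ with degree in $I_i$. This set has been revealed. On $\mathcal E$, every vertex of $Y_j'$ has degree in $I_j$. So the vertices with degree in $I_i$ are exactly those in $Q_i\cup Y_i'$. All pairs meeting this set are known, apart from those between $Y_i'$ and $A'$.
\end{proof}

\section{Distinguishing vertices in three steps}\label{sec:three}

We prove the following more precise statement.

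\begin{proposition}\label{prop:three}
If $|d-\log n|\le\sqrt{\log n}$, then whp any two vertices with the same $c_3$-colour are both isolated in $R$.
\end{proposition}

When $d-\log n\to\infty$, whp $R$ has no isolated vertices. So Theorem~\ref{thm:three} follows, by Fact~\ref{fact:mono}. We also get the critical window: if $d=\log n+a$ and $\lambda=e^{-a}$, then three steps succeed with probability at least $(1+\lambda)e^{-\lambda}-o(1)$, which is attained by the empty graph.

\begin{proof}
Fix $u\ne v$. Let $A_u$ be the set of vertices outside $\{u,v\}$ adjacent to $u$ but not $v$, and define $A_v$ symmetrically. If $c_3(u)=c_3(v)$, then $c_2(u)=c_2(v)$, and so $A_u$ and $A_v$ have the same multiset of $c_2$-colours. In particular they have the same size $k$. We bound the probability of a bad outcome for $u,v$ by $o(n^{-2})$.

\step{Step 1: Comparing the multisets.}
Condition on the pairs meeting $S=\{u,v\}$, and suppose $|A_u|=|A_v|=k\ge1$. Choose $A\subseteq A_u$ of size $m=\min\{k,\lfloor K/2\rfloor\}$. Apply Lemma~\ref{lem:buckets}, and reveal all pairs except those between $A$ and the buckets.

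Whatever the remaining flips are, there is a set $\mathcal I$ of at least $K/2$ indices $i$ such that no vertex of $A$ has degree in $I_i$. We take a union bound over the at most $2^K$ choices of $\mathcal I$. On $\mathcal E$, Fact~\ref{fact:local} says that the vector $(h_i(z))_{i\in\mathcal I}$ equals a known vector for each $z\notin A$. So if $c_3(u)=c_3(v)$, then the $m$ vectors belonging to $A$ must form a known multiset, namely the difference of the multisets for $A_v$ and $A_u\setminus A$.

There are at most $m!$ ways to assign this multiset to $A$. Each prescribes at least $mK/2$ of the independent variables $|N(x)\cap Y_i|$, which have variance at least $\sqrt d/2$. By Lemma~\ref{lem:llt}, the total probability is at most
\[2^K\,m!\,(2d^{-1/4})^{mK/2}\le\exp(-mK\log d/10).\]
If $m<k$, this is $\exp(-\Omega(d\log d))=o(n^{-2})$. Hence, in all cases, the conditional probability that $c_3(u)=c_3(v)$ is at most
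\begin{equation}\label{eq:k}
\exp(-k\sqrt d\log d/1000)+o(n^{-2}).
\end{equation}

\step{Step 2: Averaging over $k$.}
Each vertex outside $\{u,v\}$ lies in $A_u\cup A_v$ with probability at least $q=2p(1-p)$, independently. Therefore
\[\Pr[|A_u|=|A_v|=k]\le\Pr[\Bin(n-2,q)\le2k]=O\big(e^{-2d}(3d)^{2k}\big).\]
Since $e^{-2d}\le n^{-2}e^{2\sqrt{\log n}}$, it follows from \eqref{eq:k} that the outcomes with $k\ge1$ and $c_3(u)=c_3(v)$ have total probability $o(n^{-2})$.

\step{Step 3: The case $k=0$.}
Suppose first that some $w\notin\{u,v\}$ is adjacent in $G_0$ to exactly one of $u,v$. Then $A_u=A_v=\emptyset$ has probability at most $q(1-q)^{n-3}$. Now suppose there is no such $w$. If $A_u=A_v=\emptyset$ and $u,v$ are not both isolated in $R$, then either $uv$ is flipped, or both $uw$ and $vw$ are flipped for some $w$. This has probability at most $(p+np^2)(1-q)^{n-3}$. Both bounds are $n^{-3+o(1)}$.
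\end{proof}

\section{The threshold for two steps}\label{sec:two}

Let $\Lambda=\frac13\sqrt d(\log d)^{3/2}$. If $d=\alpha np_*$ for a constant $\alpha$, then $\Lambda=(2\sqrt\alpha+o(1))\log n$. If $d\to\infty$ and $\sigma^2=(1+o(1))d$, then comparison with an integral gives, for any real $\mu$,
\begin{equation}\label{eq:int}
\sum_{|j-\mu|\le\sigma\sqrt{\log d}}\Big(\frac{\log d}2-\frac{(j-\mu)^2}{2\sigma^2}\Big)=(2+o(1))\Lambda.
\end{equation}
An error of $O(\log\log d)$ in each of $O(\sqrt{d\log d})$ terms amounts to $o(\Lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm:two}(a)]
By Fact~\ref{fact:mono} we may take $p=(1+\eps)p_*$. Fix $u\ne v$, and let $W_j$ be the set of vertices of degree $j$ in $G-\{u,v\}$. A vertex of $W_j$ adjacent to exactly one of $u,v$ has degree $j+1$ in $G$. So $c_2(u)=c_2(v)$ implies $|N(u)\cap W_j|=|N(v)\cap W_j|$ for all $j$. Given $G-\{u,v\}$, these events are independent. By Lemma~\ref{lem:llt}, they all hold with probability at most $\prod_j(1+p|W_j|)^{-1/2}$.

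Fix a set $Y$ of $\lfloor n/\log d\rfloor$ vertices avoiding $u,v$, and put $n_j=|W_j\cap Y|$ and $F=\sum_j\log(1+pn_j)$. The above product is at most $e^{-F/2}$. So it suffices to show that $F\ge(2-o(1))\Lambda$ with probability $1-o(n^{-2})$.

Condition on $G[Y]$. The degrees in $G-\{u,v\}$ of the vertices $y\in Y$ are now independent. Write $P_y$ for their distributions, which have means $\mu_y$ and a common variance $\sigma^2=(1+o(1))d$. Changing one degree changes $F$ by at most $p$. By McDiarmid's inequality, $F\ge\E F-1$ except with probability $\exp(-2/(np^2))=o(n^{-2})$.

The function $\log(1+x)$ is concave on $[0,\infty)$, with second derivative at least $-1$. Also $\sum_j\operatorname{Var}(pn_j)\le np^2=o(1)$. Hence
\[\E F\ge\sum_j\log(1+p\,\E n_j)-o(1)\ge\min_{y\in Y}\sum_j\log\big(1+p|Y|P_y(j)\big)-o(1).\]
As $p|Y|/\sigma^2=o(1)$, Lemma~\ref{lem:llt} gives
\[1+p|Y|P_y(j)\ge\frac{p|Y|}{\sigma\sqrt{2\pi}}\,e^{-(j-\mu_y)^2/(2\sigma^2)}.\]
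Use this for $|j-\mu_y|\le\sigma\sqrt{\log d}$, and drop the other terms, which are non-negative. Then \eqref{eq:int} gives $\E F\ge(2-o(1))\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
We may assume $d\ge\frac12\log n$, as otherwise whp there are two isolated vertices. Note that $e^\Lambda\le n^{2-\Omega(1)}$. Fix a set $U$ of $\lfloor n/d^3\rfloor$ vertices, and let $W=V\setminus U$.

\step{Step 1: The degrees in $W$.}
Let $W_j$ be the set of vertices of degree $j$ in $G[W]$, and put $\lambda_j=p|W_j|$. Let $\mu,\sigma^2$ be the mean and variance of $\Bin(|W|-1,p)$, and let $J=\{j:|j-\mu|\le3\sigma\sqrt{\log d}\}$. By Chernoff's and Markov's inequalities, whp $\sum_{j\notin J}\lambda_j=o(1)$.

By Lemma~\ref{lem:llt}, $1+\E\lambda_j\le m_j:=C\max\{1,\sqrt d\,e^{-(j-\mu)^2/(2\sigma^2)}\}$ for a constant $C$. So whp $\sum_{j\in J}(1+\lambda_j)/m_j\le|J|\log d$. The AM--GM inequality and \eqref{eq:int} then give $\sum_{j\in J}\log(1+\lambda_j)\le(2+o(1))\Lambda$. Fix such an outcome of $G[W]$.

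\step{Step 2: A repeated vector.}
The vectors $a_u=(|N(u)\cap W_j|)_j$, for $u\in U$, are independent and identically distributed. Call a vector \emph{typical} if its $j$th entry is zero for $j\notin J$, and is within $(\log d)^2\sqrt{1+\lambda_j}$ of $\lambda_j$ for $j\in J$. By Chernoff's inequality each $a_u$ is typical with probability $1-o(1)$, so whp at least half of them are.

There are at most $e^{(1+o(1))\Lambda}=o(|U|^2)$ typical vectors. In the birthday problem, the uniform distribution makes a repeat least likely. So whp two vertices $u,v\in U$ have the same typical vector. Choose them as a function of the vectors alone.

\step{Step 3: Comparing colours.}
Let $\theta=\sum_j\sum_{w\in U}a_w(j)/|W_j|$, where $j$ ranges over the elements of $J$ with $W_j\ne\emptyset$. Then $\E\theta\le|J||U|p=d^{-3/2+o(1)}$, so whp $\theta\le d^{-5/4}$. Given the vectors, the sets $N(w)\cap W_j$ are independent uniformly random subsets of the given sizes. The entries of $a_u=a_v$ are $O(d)$. So the probability that $u$ or $v$ shares a neighbour in $W$ with another vertex of $U$ is $O(d\theta)=o(1)$. The probability that $u$ or $v$ has a neighbour in $U$ is at most $2|U|p=o(1)$.

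Thus whp each of $u,v$ has exactly $a_u(j)$ neighbours of degree $j+1$, for every $j$. This means that $c_2(u)=c_2(v)$.
\end{proof}

\section{Distinguishing vertices in a core}\label{sec:core}

\begin{proposition}\label{prop:core}
Let $C_0\le d\le2\log n$. For some $t_0=O(1+\log n/(d\log d))$, whp every vertex in the $\lceil\sqrt d\rceil$-core of $R$ has a $c_{t_0}$-colour shared by no other vertex.
\end{proposition}

Put $m=\lceil(\log n)^4n^{1/d}\rceil\le n^{1/100}$. We first prove an anticoncentration estimate.

\begin{lemma}\label{lem:weighted}
Let $C_0\le d\le2\log n$, and let $S,A$ be disjoint sets with $|S|\le n/10$ and $|A|=m$. Condition on the pairs meeting $S$, and fix $f:V\to\mathbb Z$ with no zeros in $A$. Then the probability that $f$ sums to zero on every class of $c_2$ is $o(n^{-2})$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:buckets}. Let $\ell=2^b$ be the largest power of two with $6\ell\le K$. Keep $6\ell$ buckets, and shrink each to exactly $\lfloor n/(d\ell)\rfloor$ vertices. Reveal all pairs except those between $A$ and these shrunken buckets.

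\step{Step 1: Active vertices.}
For $x\in A$, let $g(x)$ be its degree if none of the remaining pairs is flipped. This is within distance $6$ of at most one $J_i$. Divide the buckets into two families of size $3\ell$. For one family, at least $m/2$ vertices $x\in A$ have $g(x)$ at distance more than $6$ from all of its sets $J_i$. Index this family by the pairs $(a,w)$ with $a\in\{1,2,3\}$ and $w\in\mathbb F_2^b$. Call the union of the buckets with a given $a$ a \emph{row}.

Say that such a vertex $x$ is \emph{active} if it has exactly one flip into each row, and none into the other family. Each row has $(1+o(1))/p$ vertices, so these events have probability $e^{-6}+o(1)$, independently. Reveal the set $A'$ of active vertices, and all pairs meeting $A\setminus A'$. With probability $1-o(n^{-2})$ we have $|A'|\ge m/2000$.

The remaining randomness consists of three flips for each active vertex, independent and uniform in their rows. The degree of an active vertex $x$ is within $3$ of $g(x)$, so it lies in none of the sets $I_{(a,w)}$.

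\step{Step 2: Coarse colours.}
Define $\chi(z)=\big(\sum_wh_{(a,w)}(z)\,w\big)_{a=1,2,3}\in\mathbb F_2^{3b}$, which is a function of $c_2(z)$. By Fact~\ref{fact:local}, on $\mathcal E$ we have $\chi=\tilde\chi$, where $\tilde\chi$ is as follows. For $z\notin A'$, the value $\tilde\chi(z)$ is known. For $x\in A'$, it is a known vector plus $(w_1,w_2,w_3)$, where $(a,w_a)$ is the bucket receiving the flip of $x$ in row $a$. So the $\tilde\chi(x)$, for $x\in A'$, are independent and uniform.

Reveal all but the last bit of each of them. This divides $A'$ into $Q=\ell^3/2=\Theta(d^{3/2})$ groups. Since $m/Q\gg(\log n)^2$, with probability $1-o(n^{-2})$ each group has at least $m/(4000Q)\ge n^{1/d}$ vertices.

If $\mathcal E$ holds and $f$ sums to zero on every class of $c_2$, then $\sum_{z:\tilde\chi(z)=(\theta,1)}f(z)=0$ for each $\theta\in\mathbb F_2^{3b-1}$. This is a linear equation in the last bits of the group with prefix $\theta$, and its coefficients are non-zero. By the Erd\H os--Littlewood--Offord inequality, all $Q$ equations hold with probability at most $n^{-Q/(2d)}$. This is at most $n^{-3}$, as $C_0$ is large.
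\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $r=\lceil\sqrt d\rceil$, $t=\lceil6\log m/\log d\rceil$ and $t_0=t+2$. The bound on $t_0$ follows from $\log\log n\le\log d+\log n/d$. Whp every set of $s\le\sqrt n$ vertices spans at most $3s$ edges of $R$, since
\[\sum_{s\le\sqrt n}\binom ns\binom{\binom s2}{3s}p^{3s}\le\sum_{s\le\sqrt n}(d^3s^2/n^2)^s=o(1).\]
Fix $u\ne v$. We show that with probability $o(n^{-2})$ this sparsity property holds, $u$ is in the $r$-core, and $c_{t_0}(u)=c_{t_0}(v)$.

\step{Step 1: Exploration.}
Let $M$ be the adjacency matrix of $G$, and let $f_i=M^i(\mathbf 1_u-\mathbf 1_v)$. If a vector $\phi$ is constant on the classes of $c_s$, then $M\phi$ is constant on the classes of $c_{s+1}$. So $c_{i+2}(u)=c_{i+2}(v)$ implies that $f_i$ sums to zero on every class of $c_2$.

Let $S_i$ be the union of the supports of $f_0,\dots,f_i$, with $S_{-1}=\emptyset$, and let $L_i=S_i\setminus S_{i-1}$. The pairs meeting $S_{i-1}$ determine $f_0,\dots,f_i$. At stage $i=0,1,\dots,t$, we stop if $|L_i|\ge m$, and otherwise reveal the remaining pairs meeting $L_i$.

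If we stop at stage $i$, apply Lemma~\ref{lem:weighted} with $S=S_{i-1}$, $A\subseteq L_i$ and $f=f_i$. It shows that $c_{t_0}(u)=c_{t_0}(v)$ has conditional probability $o(n^{-2})$. It remains to consider the outcomes in which we never stop.

\step{Step 2: Exceptional vertices.}
At stage $i<t$, call $w\notin S_i$ \emph{exceptional} if it has a flip to $L_i$ but does not join $L_{i+1}$. Let $Z_i$ be the set of $w\notin S_i$ that would join $L_{i+1}$ if they had no flip to $L_i$. An exceptional vertex lies in $Z_i$ or has at least two flips to $L_i$, because $f_i$ has no zeros in $L_i$.

If $|Z_i|\ge3m$, then by Chernoff's inequality we stop at the next stage with probability $1-o(n^{-3})$. Over the stages with $|Z_i|<3m$, the conditional probabilities of the vertices being exceptional sum to at most $t(3m^2p+nm^2p^2)\le n^{-0.96}$. Examine the vertices one at a time, and apply this bound again after the first and second exceptional vertex. This shows that three occur with probability at most $n^{-2.88}$. So we may assume that the set $T$ of exceptional vertices has size at most two.

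\step{Step 3: Expansion.}
Suppose that $u$ is in the $r$-core of $R$. Delete $T$ from this core, and let $B_i$ be the ball of radius $i$ around $u$ in the remaining graph. By induction $B_i\subseteq S_i$ for $i\le t$, so $|B_t|\le(t+1)m<m^2\le\sqrt n$. The set $B_{i+1}$ spans at least $(r-2)|B_i|/2$ edges, so sparsity gives $|B_{i+1}|\ge(r-2)|B_i|/6\ge d^{1/3}|B_i|$. Hence $|B_t|\ge d^{t/3}\ge m^2$, a contradiction.
\end{proof}

We now sprinkle, as in \cite{AKM}. To \emph{$\delta$-mark} a set is to mark each of its elements independently with probability $1-\delta$.

\begin{proposition}\label{prop:mark}
For each $\eta\in(0,1/4)$ there is $C$ such that the following holds for $C\le d\le2\log n$. We can reveal part of the randomness so as to determine a set $U\subseteq V$, the graph $H=G[U]$, and a number $\delta$ which whp is at most $e^{-(1-3\eta)d}$. The remaining randomness then $\delta$-marks $U$, in such a way that whp all marked vertices, and all vertices outside $U$, have unique $c_{t_0}$-colours in $G$.

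For $d=8$ the same holds, with the bound $\delta\le0.49$ and with $c_*$ in place of $c_{t_0}$.
\end{proposition}
\begin{proof}
Write $R=R_1\cup R_2$ with independent $R_i\sim\mathbb G(n,p_i)$, so that $p_2\ge p-p_1$. Reveal $R_1$, let $U$ be the complement of its $r$-core, and reveal $R_2[U]$. Mark $y\in U$ if $R_2$ has at least $r$ edges from $y$ to $V\setminus U$. This is a $\delta$-marking with $\delta=\Pr[\Bin(n-|U|,p_2)<r]$. All marked vertices, and all vertices outside $U$, lie in the $r$-core of $R$.

For large $d$, take $r=\lceil\sqrt d\rceil$ and $p_1=\eta p$. If $|U|>\eta n$, then the first $s=\lceil\eta n\rceil$ vertices removed in forming the core meet fewer than $rs$ edges of $R_1$. A fixed $s$-set meets at least $s\eta d/3$ edges in expectation. So this event has probability at most $2^ne^{-\Omega(\eta^2dn)}=o(1)$. When $|U|\le\eta n$, we have $\delta\le2rd^re^{-(1-2\eta)d}\le e^{-(1-3\eta)d}$. Now apply Proposition~\ref{prop:core}.

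For $d=8$, take $r=3$ and $p_1=4.41/n$. By \cite{PSW}, whp the $3$-core of $R_1$ has $(\Pr[\Po(\lambda)\ge3]+o(1))n$ vertices, where $\lambda$ is the largest solution of $\lambda/\Pr[\Po(\lambda)\ge2]=4.41$. Here $\lambda>4$, so $n-|U|\ge0.76n$. Then $\delta\le\Pr[\Po(2.72)\le2]+o(1)\le0.49$. Finally, \cite[Proposition 5.5]{AKM} states that, for any $G_0$ and $p\le1/2$, whp every vertex in the $3$-core of $R$ forms a singleton class of $c_*$.
\end{proof}

This is our only use of a result from \cite{AKM} without proof. It is needed only for the explicit constant $8$.

\section{Stabilisation and small components}\label{sec:comp}

In the explorations below, to \emph{query} a vertex is to reveal whether it is marked.

\subsection{Exploring from a pair}
\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Theorem~\ref{thm:three} we may assume $d\le2\log n$. Apply Proposition~\ref{prop:mark} with $\eta$ so small that $(1-4\eta)(2+\eps/2)>2$.

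Fix distinct $u,v\in U$, and start with $F=\{u,v\}$. At each moment, partition $F$ into \emph{cells} according to adjacency to the vertices found to be marked so far. While some unqueried $y\in U\setminus F$ is adjacent to part but not all of a cell, query it, and add it to $F$ if it is unmarked.

Each marked answer increases the number of cells, which never decreases and is at most $|F|$. So if there are $k$ unmarked answers, then they occur within the first $2k$ queries. This has probability at most $(4\delta)^k\le e^{-(1-4\eta)dk}$. Take $k=\lceil(2+\eps/2)\log n/d\rceil$. Then whp, for every pair $u,v$, the exploration ends with $|F|\le k+1$.

Suppose also that the marked vertices and the vertices outside $U$ have unique $c_{t_0}$-colours. Let $t>t_0$. Two vertices of $F$ with the same $c_t$-colour have the same neighbours among those uniquely coloured vertices. So they lie in the same cell, and hence have the same neighbours outside $F$. Whether $c_{t+1}$ separates them therefore depends only on the partition of $F$ induced by $c_t$.

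Thus, once this partition repeats, it never changes again, and it is constant from step $t_0+|F|$ onwards. So any two vertices separated by $c_*$ are separated after $t_0+k+1$ steps. For large $C$, this is at most $(2+\eps)\log n/d+C$.
\end{proof}

\subsection{Exploring a component}
Call a partition of a graph with marked vertices \emph{admissible} if it is equitable and each marked vertex is a singleton class.

\begin{lemma}\label{lem:explore}
Let $H$ be a graph with at most $N$ vertices, $\delta$-mark its vertices, and fix a vertex $x$. There is a random variable $s_x\ge1$ with
\[\Pr[s_x\ge k]\le\Pr\big[\Bin(2k+\lfloor\log_2N\rfloor,\delta)\ge k\big]\qquad\text{for all }k\ge2,\]
such that, for every admissible partition $\pi^*$, the vertex $x$ lies in a component of at most $s_x$ vertices in some $\pi^*$-switch of $H$.
\end{lemma}
\begin{proof}
Let $F$ be the set of vertices found to be unmarked so far. Let $\pi$ be the coarsest equitable partition in which the vertices found to be marked are singletons, and let $D=D(H,\pi)$. If the component of $x$ in $D$ contains an unqueried vertex, query one nearest to $x$ in $D$, and update $F,\pi,D$. Otherwise stop, and set $s_x=\max\{1,|F|\}$.

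Vertices found to be marked are isolated in $D$, so the final component of $x$ has at most $s_x$ vertices. Every admissible $\pi^*$ refines the final $\pi$, so the final $D$ is a $\pi^*$-switch. It remains to bound $|F|$. The first query is $x$ itself, and we stop if it is marked, so suppose $x\in F$.

\step{Claim.} \emph{Each marked answer increases the number of classes meeting $F$, or reduces the class of $x$ to at most half its size.}

Let $y$ be the marked vertex, let $\pi,D$ be as before the query, and let $\pi'$ be the new partition. Both $\pi$ and $\pi'$ are equitable for $D$. Take a shortest path $x=x_0,x_1,\dots,x_j,y$ in $D$. All vertices within distance $j$ of $x$ have been queried and are not isolated, so they lie in $F$.

Let $A_i\supseteq A_i'$ be the classes of $x_i$ in $\pi$ and $\pi'$. For $i<j$, put
\[a_i=|N_D(x_i)\cap A_{i+1}|,\qquad b_i=|N_D(x_{i+1})\cap A_i|,\]
and define $a_i',b_i'$ in the same way from the primed classes, still in the graph $D$. These numbers are positive, and double counting gives $|A_i|a_i=|A_{i+1}|b_i$ and $|A_i'|a_i'=|A_{i+1}'|b_i'$.

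Suppose the number of classes meeting $F$ does not increase. The set $N_D(x_i)\cap A_{i+1}$ lies in $F$, so it is not split by $\pi'$, and $a_i'=a_i$. Since $b_i'\le b_i$, we obtain
\[\frac{|A_0'|}{|A_0|}\le\frac{|A_1'|}{|A_1|}\le\dots\le\frac{|A_j'|}{|A_j|}.\]
Finally, $\{y\}$ is a class of $\pi'$, so $A_j'\subseteq N_D(y)\cap A_j$. This set has at most $|A_j|/2$ vertices, which proves the claim.

\smallskip
The number of classes meeting $F$ never decreases, and the class of $x$ never grows. So at every moment there have been at most $|F|+\lfloor\log_2N\rfloor$ marked answers. If $|F|$ reaches $k$, then it does so within the first $2k+\lfloor\log_2N\rfloor$ queries. The answers are independent, and the bound follows.
\end{proof}

\subsection{Putting everything together}
Suppose the conclusion of Proposition~\ref{prop:mark} holds. Then $c_*$ restricts to an admissible partition $\pi^*$ of $H=G[U]$, and $D(G)$ consists of $D(H,\pi^*)$ together with isolated vertices. By Lemmas~\ref{lem:switch} and~\ref{lem:explore}, each $x\in U$ has degree less than $s_x$ in $D(G)$, and its component has at most $2s_x$ vertices.

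\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $L=\lfloor\log_2n\rfloor$. For (a), Fact~\ref{fact:mono} lets us assume that $d=8$, or that $C\le d\le2\log n$ for a large constant $C$.

If $d=8$, then we may take $\delta=0.49$ in the tail bound. Markov's inequality applied to $\theta^{\Bin(2k+L,\delta)}$, with $\theta=(1-\delta)/\delta$, gives
\[\Pr[s_x\ge k]\le(4\delta(1-\delta))^k2^L\le0.9996^kn.\]
This is $o(1/n)$ for some $k=O(\log n)$. If $d\ge C$, take $\eta=1/10$ and $k=\lceil3\log n/d\rceil$. Then
\[\Pr[s_x\ge k]\le\binom{2k+L}k\delta^k\le(e(2+d)\delta)^k\le e^{-dk/2}=o(1/n).\]
In both cases (a) follows by a union bound over $x$.

For (b), we may assume that $\eps\le1$ and $d=(1/3+\eps)\log n$. For small $\eta$ we have $\Pr[s_x\ge3]\le(L+6)^3\delta^3=o(1/n)$. So whp $D(G)$ has maximum degree at most one. Each class then meets no edge of $D(G)$, or carries a perfect matching, or is perfectly matched to one other class.

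Let $G'$ be a graph which colour refinement does not distinguish from $G$. It has the same class sizes and the same degrees between classes. So $D(G')$ is formed by complementing the same pairs of classes, and has the same description as $D(G)$. There is therefore a colour-preserving isomorphism from $D(G)$ to $D(G')$, and it is also an isomorphism from $G$ to $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Appendix~\ref{app} gives a canonical labelling algorithm with running time
\begin{equation}\label{eq:time}
O\Big((n+e(G))\log n+\sum_X\kappa^{|X|}\Big),
\end{equation}
where $\kappa\ge2$ is an absolute constant and $X$ ranges over the components of $D(G)$. For $p\ge8/n$, this is whp polynomial by Theorem~\ref{thm:comp}(a).

For the second claim, by Fact~\ref{fact:mono} it suffices to show that whp $\sum_X\kappa^{|X|}\le n\log n$ when $d$ is a large constant. We may assume $\delta':=\sqrt\delta\le1/(32\kappa^2)$. Generate the marks as the union of two independent $\delta'$-markings. Let $\pi_1$ be the coarsest admissible partition for the first, and let $D_1=D(H,\pi_1)$. As in the proof of Theorem~\ref{thm:comp}(a), whp all components of $D_1$ have at most $N=O(\log n)$ vertices. Fix such an outcome.

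Let $x$ lie in the component $Z$ of $D_1$. Let $y_x$ be the largest size of the component of $x$ in $D(H,\pi^*)$, over all partitions $\pi^*$ admissible for the full marking. For each such $\pi^*$, the graph $D_1$ is a $\pi^*$-switch. So we always have $y_x\le2|Z|$, by Lemma~\ref{lem:switch}.

If the second marking contains some $w\in Z$, then each ball around $w$ in $D_1$ is a union of classes of $\pi^*$, by induction on the radius. Hence so is $Z$, and $\pi^*$ restricts to an admissible partition of $D_1[Z]$. Any switch of $D_1[Z]$ for this partition, together with the rest of $D_1$, is a $\pi^*$-switch of $H$. So $y_x\le2s_x$, where $s_x$ now comes from Lemma~\ref{lem:explore} applied to $D_1[Z]$ and the second marking.

Taking $\theta=8\kappa^2$, Markov's inequality gives, for $k\ge2$,
\[\Pr[s_x\ge k]\le\theta^{-k}(1+\delta'\theta)^{2k+\log_2N}\le(4\kappa^2)^{-k}N^{1/3}.\]
Therefore $\E\kappa^{y_x}\le(\kappa^2\delta')^{|Z|}+\E\kappa^{2s_x}=O((\log n)^{1/3})$. Sum over $x$ and apply Markov's inequality once more.
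\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We start with two observations.

First, fix $\beta>0$, and let $k\le\log n$ satisfy $kd\le(1-\beta)\log n$. Among any $\lfloor n/(2k)\rfloor$ disjoint sets of at most $k$ vertices, whp at least two are \emph{untouched}, meaning that they meet no edge of $R$. Indeed, each is untouched with probability at least $(1-p)^{kn}\ge n^{-1+\beta-o(1)}$. For two sets, the joint probability exceeds the product by a factor of at most $(1-p)^{-k^2}=1+o(1)$. So Chebyshev's inequality applies.

Second, if $G$ has two isomorphic components with $k$ vertices each, then $D(G)$ has a component with at least $k/2$ vertices. To see this, pair up their corresponding vertices and make all other vertices singletons. This partition $\pi$ is equitable. Each edge of the component gives a perfect matching between two pairs in $D(G,\pi)$, so $D(G,\pi)$ has a component with at least $k$ vertices. Since $\pi$ refines $c_*$, the graph $D(G)$ is a $\pi$-switch, and Lemma~\ref{lem:switch} applies.

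In the constructions below, we add isolated vertices to reach a total of $n$.

(a) Krebs and Verbitsky~\cite{KV} constructed pairs of connected graphs on at most $k$ vertices, with a vertex in each, such that colour refinement separates these two vertices, but only after $(2-o(1))k$ steps as $k\to\infty$. Take $k=\lfloor(1-\eps/4)\log n/d\rfloor$, which we may assume is large in terms of $\eps$. Let $G_0$ contain $\lfloor n/(2k)\rfloor$ disjoint copies of each graph. Whp a copy of each is untouched, and the colour of a vertex depends only on its component.

(b) Take $\lfloor n/k\rfloor$ disjoint paths on $k=\lfloor\log n/(2d)\rfloor$ vertices (if $k=0$ there is nothing to prove), and apply both observations.

(c) Take $\lfloor n/3\rfloor$ disjoint triangles. Whp two are untouched. Replacing them by a $6$-cycle changes the isomorphism type of $G$, but not the colours.

(d) Since $d<1$, there is $a\in(0,1)$ such that the component of a given vertex in $R$ has at least $t$ vertices with probability $O(e^{-at})$. Choose $\gamma>0$ with $(1+\gamma)(1-a/5)<1$. Let $G_0$ contain $\lfloor n^{1/4}\rfloor$ disjoint stars, each with $s=\lceil(\log n)^{1+\gamma}\rceil$ leaves. Counting paths and cycles shows that whp the vertices of these stars lie in distinct tree components of $R$. Then each star lies in its own component of $G$, formed by attaching a rooted tree at each of its vertices.

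Call an attached tree \emph{large} if it has more than $t=\lfloor(\log s)/4\rfloor$ vertices. The large trees at a given star have expected total size $O(s^{1-a/4}\log s)$. So whp, for at least half of the stars, this total is at most $s^{1-a/5}$.

There are at most $4^t\le\sqrt s$ rooted trees with at most $t$ vertices. The component of such a star is determined by the number of leaves carrying each of these trees, the tree at the centre, and the large trees. So there are at most $(s+1)^{\sqrt s}\exp(O(s^{1-a/5}))=n^{o(1)}$ possible isomorphism types. Two of the components are therefore isomorphic, and the second observation applies.
\end{proof}

\appendix
\section{Canonical labelling proofs}\label{app}

We give the algorithm for \eqref{eq:time}, which follows the outline in \cite{AKM}. We use two known results. The stable colouring can be computed, with isomorphism-invariant colour names in $\{1,\dots,n\}$, in time $O((n+e(G))\log n)$ \cite{BBG}. Every $k$-vertex graph can be canonically labelled by a combinatorial algorithm in time $e^{O(k)}$ \cite{CG}.

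The second result extends to graphs with ordered colour classes $C_1,\dots,C_t$. Add a path $z_0z_1\dots z_t$, join $z_i$ to $C_i$ for $i\ge1$, and add a vertex joined to all the $z_i$ and to $k+3$ new leaves. The last vertex is the only one of maximum degree. The $z_i$ are its non-leaf neighbours, and $z_0$ is the only $z_i$ with no neighbour in the original graph. So isomorphisms of these enlarged graphs, which have at most $3k+5$ vertices, preserve the colour classes. A canonical order of the enlarged graph thus induces one of the coloured graph.

Now compute $c_*$ and $D(G)$. Only pairs of classes with density at least $1/2$ are complemented, so this takes time $O((n+e(G))\log n)$. Canonically order each coloured component $X$ of $D(G)$, and record its list of colours and its adjacency matrix in that order. Radix sort these records, and number the vertices of $G$ component by component. The total time is as in \eqref{eq:time}.

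Isomorphic inputs give the same sorted list of records, and hence the same labelled coloured disparity graph. They also have the same set of complemented pairs of colours. Undoing the complementation gives the same labelled graph, so the labelling is canonical.

\end{document}
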